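\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Spherical varieties without a Delzant construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

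\begin{abstract}
We show that Delzant's description of toric varieties as GIT quotients of
vector spaces does not extend to spherical varieties. This answers a
question of Burns, Guillemin and Wang. We exhibit a smooth projective
spherical variety of dimension seven, and a spherical Fano manifold of
dimension eleven, which are not GIT quotients of any representation of any
reductive group. We also exhibit an isolated spherical singularity which is
not a reductive quotient singularity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Suppose $W$ is a finite dimensional Hermitian vector space on which a
compact Lie group $K$ acts by unitary transformations, and let $H$ be the
complexification of $K$. A character $\chi$ of $H$ lifts this action to the
trivial line bundle over $W$, which carries the Bargmann metric
\begin{equation}
\label{eqn:bargmann}
\langle 1,1\rangle=e^{-|v|^2}.
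\end{equation}
The character also singles out a central level of the moment map. By the
Kempf--Ness theorem the K\"ahler quotient at this level is the geometric
invariant theory (GIT) quotient
\begin{equation}
\label{eqn:git}
X=\Proj\bigoplus_{j\ge0}\CC[W]_{\chi^j},
\end{equation}
where $\CC[W]_\chi$ is the space of polynomials $P$ with
$P(hv)=\chi(h)P(v)$. We will call a projective variety a \emph{linear
quotient} if it is isomorphic to (\ref{eqn:git}) for some $W$, $H$ and
$\chi$. We do not require the level to be regular or $H$ to be connected,
and we do not require any automorphism of $X$ to lift to $W$. (All our
varieties are complex and irreducible.)

Projective toric varieties are linear quotients, by the constructions of
Delzant \cite{Del} and Cox \cite{Cox}. So are the coadjoint orbits of the
unitary group, by a construction of S.~Martin which is described in
\cite[\S9]{BGW}. Such a description turns questions about quantum states on
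$X$ into questions about polynomials and Gaussian integrals on $W$. Burns,
Guillemin and Wang \cite{BGW} use it to compute the stability functions of
these varieties and, in the toric case, to obtain densities of states and
distribution laws. The natural class containing both families is that of
\emph{spherical} varieties, the normal varieties on which a Borel subgroup
of a connected reductive group has an open orbit. At the end of their
introduction they raise the question whether spherical varieties in general
have GIT descriptions analogous to Delzant's. We will show that the answer
is negative, even with the very permissive definition above.

\begin{theorem}
\label{thm:main}
There is a smooth projective spherical variety of dimension $7$ which is
not a linear quotient. There is also a smooth spherical Fano variety of
dimension $11$ which is not a linear quotient. Neither variety is a good
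quotient of an open subset of a smooth affine variety by a reductive group.
\end{theorem}

Narrower versions of the question are much easier. If a group is required
to act linearly on $W$ and to commute with $H$, then by Schur's lemma it
acts through a product of general linear groups. If $H$ is required to act
freely on the semistable set, then the Chow ring of $X$ is generated by
characteristic classes (see \cite{EIS} and \cite{Hal} for Chow rings of
linear quotients). Both restrictions exclude the six dimensional quadric.
Nevertheless this quadric \emph{is} a linear quotient, at a singular level
(\S\ref{sec:6.1}), so neither argument bears on Theorem \ref{thm:main}.

Two constraints are known to hold without such restrictions. A linear
quotient is of Fano type, by a theorem of Braun, Greb, Langlois and Moraga
\cite{BGLM}. If it is smooth its tangent bundle is big, by results of Smith
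\cite{Smi} and Hsiao \cite{Hsi}; Mallory \cite{Ma1}, \cite{Ma2} has used
this to exclude the del Pezzo surfaces of degree at most four. Our second
example satisfies both constraints. It is Fano, and its tangent bundle is
big by a theorem of Liu \cite{Liu}, since it compactifies a symmetric
space. We also recall that a smooth projective spherical variety is always
a torus quotient of an open subset of a possibly \emph{singular} affine
variety, the spectrum of its Cox ring (\cite{HuK}, \cite{Bri}).

Theorem \ref{thm:main} is a special case of a numerical criterion. Let $q$
be a nondegenerate quadratic form on $\CC^{n+1}$, $n\ge2$, and let
$Q\subset\PP^{n+1}$ be the quadric $q(x)=x_\infty^2$. Let $D$ be its
hyperplane section $x_\infty=0$. The complement
\begin{equation}
\label{eqn:sphere}
S=Q-D=\{u\in\CC^{n+1}\ |\ q(u)=1\}
\end{equation}
is the complexification of the $n$-sphere. If $X$ is a smooth projective
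variety and $\rho:X\to Q$ is a surjective morphism with connected fibres,
we write
\begin{equation}
\label{eqn:pullback}
\rho^*D=l_1E_1+\cdots+l_rE_r+E',\qquad k(\rho)=l_1+\cdots+l_r,
\end{equation}
where the $E_i$ are the components of $\rho^*D$ which map onto $D$.

\begin{theorem}
\label{thm:criterion}
If $n=6$ and $k(\rho)\ge6$, then $X$ is not a good quotient of an open
subset of a smooth affine variety by a reductive group.
\end{theorem}

Equivariant blow-ups of $Q\times\PP^1$ make $k(\rho)$ as large as one
likes, and three of them suffice for Theorem \ref{thm:main}.

The main step in the proof is to show that, when $k(\rho)\ge6$, \emph{every}
presentation is forced to be free over $S$. To state this precisely, let
$l_1,\dots,l_r$ be positive integers with sum $k$, and let
\begin{equation}
\label{eqn:ring}
A=\CC[x_0,\dots,x_n,y_1,\dots,y_r]/(q(x)-s^2),\qquad
s=y_1^{l_1}\cdots y_r^{l_r}.
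\end{equation}
We grade $A$ by $\ZZ^r$, giving $y_i$ the $i$-th basis vector as its degree
and giving each coordinate of $x$ the degree of $s$. A presentation of $X$
leads to a reductive group $H$, an $H$-module $W$, characters
$\chi_1,\dots,\chi_r$ and an isomorphism of graded algebras
\begin{equation}
\label{eqn:iso}
A\cong\bigoplus_{\bj\in\ZZ^r}\CC[W]_{\chi^\bj},\qquad
\chi^\bj=\chi_1^{j_1}\cdots\chi_r^{j_r}.
\end{equation}
The open set $W_s\subset W$ where $s\ne0$ then has $S$ as its quotient by
$H$.

\begin{theorem}
\label{thm:free}
Suppose that $n\ge2$, that $k\ge6$, and that (\ref{eqn:iso}) holds. Then
the stabilizers of the closed $H$-orbits in $W_s$ are all conjugate to one
subgroup $L$, and the fixed point set $W_s^L$ is a principal
$N_H(L)/L$-bundle over $S$.
\end{theorem}

For $n=6$ this conclusion is ruled out by the topology of the six-sphere.

The proof of Theorem \ref{thm:free} uses the Hermitian structure of $W$.
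Let $s^*$ be the polynomial on $W^*$ conjugate to $s$. The invariant
$s\cdot s^*(d\log s)$ is familiar from the theory of prehomogeneous vector
spaces \cite{SaK}. By adding to $d\log s$ a covector pulled back from $S$
we get a function $F$ on $T^*S$, which we call the \emph{dual function}.
(It is the symbol of the operator $s\cdot s^*(\partial)$, so our argument is
related to the arguments by differential operators in \cite{Hsi} and
\cite{Ma1}.) We will prove three facts about $F$. First, it is nonzero at
the points where the pointwise norm $|s|^2e^{-|v|^2}$ is maximal. These
points lie on a level set of the moment map, as in \cite[\S5.1]{BGW}.
Second, along a great circle of $S$, if $F$ has degree $m$ in the momentum
then its leading coefficient has fewer than $2m/k$ zeros. Third, a closed
orbit with non-generic stabilizer forces this coefficient, for $F$ or an
average of $F$, to have a zero of order at least $m/3$. These facts are
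incompatible when $k\ge6$.

One might hope to escape Theorem \ref{thm:main} by reducing at non-central
levels, or by replacing $W$ with an arbitrary smooth variety. Our last
result shows that this does not help. Recall that a \emph{reductive
quotient singularity} is a germ analytically isomorphic to the germ of
$W\git H=\Spec\CC[W]^H$ at the image of the origin.

\begin{theorem}
\label{thm:local}
Let $X$ be one of the two varieties of Theorem \ref{thm:main} and $\LL$ an
ample line bundle on $X$. Let $C$ be the affine cone over $X\times\PP^1$
defined by $\LL\boxtimes\OO(2)$, let $\bar C$ be the projective cone, and
let $\hat C$ be the $\PP^1$-bundle over $X\times\PP^1$ which resolves
$\bar C$. These varieties are spherical, and:

$\mathrm{(a)}$ The vertex of $C$ is not a reductive quotient singularity.
Hence $\bar C$ is not a good quotient of any smooth variety by a reductive
group.

$\mathrm{(b)}$ The smooth variety $\hat C$ is not a good quotient, by a
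reductive group $H$, of an open subset of $W\times\FF$, where $W$ is an
$H$-module and $\FF$ is a flag variety on which $H$ acts.
\end{theorem}

By the holomorphic slice theorem (\cite{HeL}, \cite{Sja}), part (a) also
shows that $\bar C$ is not a K\"ahler quotient of any K\"ahler manifold. By
the shifting trick, part (b) excludes reductions of vector spaces by
connected compact groups at all integral levels, central or not.

The paper falls into two parts. The first, \S\ref{sec:2}--\S\ref{sec:5},
contains the general theory. In \S\ref{sec:2} we recall Luna's slice
theorem and pass from a presentation of $X$ to the isomorphism
(\ref{eqn:iso}). In \S\ref{sec:3} we define the dual function and prove the
first two facts above. In \S\ref{sec:4} we prove the third fact and Theorem
\ref{thm:free}, and in \S\ref{sec:5} we deduce Theorem
\ref{thm:criterion}. The second part applies these results to spherical
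varieties. The examples of Theorem \ref{thm:main} are constructed in
\S\ref{sec:6}, and Theorem \ref{thm:local} is proved in \S\ref{sec:7}.

\section{Linear quotients and their section rings}
\label{sec:2}

\subsection{Luna's slice theorem}
\label{sec:2.1}
Suppose a reductive group $H$ acts on a smooth variety $U$. A \emph{good
quotient} is an affine invariant morphism $\pi:U\to Y$ with
$\OO_Y=(\pi_*\OO_U)^H$. For instance, (\ref{eqn:git}) is a good quotient of
the set of semistable points of $W$. Each fibre of $\pi$ contains exactly
one closed orbit. The stabilizer of this orbit is reductive, and we call
its conjugacy class the \emph{type} of the corresponding point of $Y$.

Let $Hv$ be a closed orbit with stabilizer $L$, and let $N$ be an
$L$-stable complement of $\fh v$ in $T_vU$. Luna's slice theorem says that
near $\pi(v)$ the map $\pi$ is isomorphic, in the \'etale topology, to
\begin{equation}
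\label{eqn:slice}
H\times_LN\to N\git L
\end{equation}
near the image of the origin. We will need the following results from
\cite{Lu1} and \cite{Lu2} (see also \cite[\S6]{PoV}).

\begin{enumerate}
\item[(S1)] There are finitely many types, and the points of a given type
form a locally closed set, called a \emph{stratum}. In the model
(\ref{eqn:slice}), write $N=N^L\oplus N_1$. Then
$N\git L=N^L\times(N_1\git L)$, and the stratum of type $L$ is
$N^L\times\{0\}$. Exactly one stratum is open, and its type is conjugate to
a subgroup of every other type.
\item[(S2)] Over a point of type $L$, the points of $U^L$ have stabilizer
exactly $L$ and form a single $N_H(L)$-orbit.
\item[(S3)] If $U$ is affine and $\CC[U]^H=\CC$, then
$U\cong H\times_LW$ for a reductive subgroup $L$ and an $L$-module $W$.
\item[(S4)] If $U$ is affine and all stabilizers are trivial, then $\pi$ is
a principal $H$-bundle, locally trivial in the \'etale topology.
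\item[(S5)] If $U$ is affine and $L\subset H$ is reductive, then $U^L$ is
smooth, $N_H(L)$ is reductive, and $U^L\git N_H(L)\to Y$ is finite.
\end{enumerate}
Here (S2) holds because, by (\ref{eqn:slice}), every stabilizer in the
fibre is conjugate to a subgroup of $L$. A point of $U^L$ in the fibre
therefore has stabilizer $L$. Its orbit has the dimension of the closed
orbit, so it is the closed orbit.

\subsection{Section rings}
\label{sec:2.2}
A presentation of a variety yields presentations of all its section rings.

\begin{lemma}
\label{lem:sections}
Let $M$ be a smooth affine variety with an action of a reductive group
$H_0$, let $U\subset M$ be an invariant open set, and let $\pi:U\to X$ be a
good quotient with $X$ projective. Let $\LL_1,\dots,\LL_r$ be line bundles
on $X$. Then there are a reductive group $H$, an $H$-module $W$, characters
$\chi_1,\dots,\chi_r$ and an isomorphism of graded algebras
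\[
\bigoplus_{\bj\in\ZZ^r}
H^0(X,\LL_1^{j_1}\otimes\cdots\otimes\LL_r^{j_r})
\cong\bigoplus_{\bj\in\ZZ^r}\CC[W]_{\chi^\bj}.
\]
\end{lemma}

\begin{proof}
The components of $M-U$ of codimension one form an invariant Cartier
divisor, whose complement is again smooth and affine. So we may assume that
$M-U$ has codimension at least two. Then
$\CC[M]^{H_0}=\OO(U)^{H_0}=\OO(X)=\CC$, and by (S3) we have
$M\cong H_0\times_HW$ for a reductive subgroup $H$ and an $H$-module $W$.

Each linearized line bundle $\pi^*\LL_i$ extends to a linearized line
bundle $\MM_i$ on $M$. In multi-index notation,
\[
H^0(X,\LL^\bj)=H^0(U,\pi^*\LL^\bj)^{H_0}=H^0(M,\MM^\bj)^{H_0}
=H^0(W,\MM^\bj)^H.
\]
On $W$ the bundle $\MM_i$ has a nowhere vanishing section, unique up to a
constant, and $H$ acts on this section by a character. With these
trivializations the last space becomes $\CC[W]_{\chi^\bj}$ for suitable
characters $\chi_i$.
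\end{proof}

Taking $r=1$ and $\LL_1$ ample, we see that the projective varieties which
are good quotients of open subsets of smooth affine varieties are exactly
the linear quotients.

\subsection{Varieties over a quadric}
\label{sec:2.3}
Let $\rho:X\to Q$ be as in (\ref{eqn:pullback}), and put
$\LL_i=\OO(E_i+E')$. The next computation is of the same kind as that of
the Cox ring of a spherical variety in \cite{Bri}.

\begin{lemma}
\label{lem:ring}
The graded algebra $\bigoplus_{\bj\in\ZZ^r}H^0(X,\LL^\bj)$ is isomorphic to
the algebra $A$ of (\ref{eqn:ring}).
\end{lemma}

\begin{proof}
A nonzero section of $\LL^\bj$ is a rational function $\phi$ with
\begin{equation}
\label{eqn:divisor}
\divi\phi+\sum j_iE_i+\Big(\sum j_i\Big)E'\ge0 .
\end{equation}
It is regular on $\rho^{-1}(S)$. Since $\rho_*\OO_X=\OO_Q$, it is a regular
function on $S$. Let $e\ge0$ be its order of pole along $D$. As $Q$ is
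projectively normal, $e$ is the least degree of a polynomial in $u$ which
restricts to $\phi$. The order of pole of $\phi$ along $E_i$ is $l_ie$, and
$\divi\phi+e\rho^*D\ge0$. Hence (\ref{eqn:divisor}) holds if and only if
$j_i\ge l_ie$ for all $i$.

Our algebra is therefore the subalgebra of
$\CC[S][y_1^{\pm1},\dots,y_r^{\pm1}]$ generated by the $y_i$ and the
coordinates of $x=su$. It is a quotient of $A$, and both are domains of
dimension $n+r$. So they are equal.
\end{proof}

Combining the two lemmas, we conclude that if $X$ is a good quotient of an
open subset of a smooth affine variety, then (\ref{eqn:iso}) holds with
$k=k(\rho)$.

\section{The dual function}
\label{sec:3}

\subsection{Definition of the dual function}
\label{sec:3.1}
In \S\ref{sec:3} and \S\ref{sec:4} we fix an isomorphism (\ref{eqn:iso}).
If $\chi^\bj$ is trivial, then $A$ has nonzero elements of degrees $\bj$
and $-\bj$, and so $\bj=0$. Thus
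$\chi=(\chi_1,\dots,\chi_r):H\to(\CC^*)^r$ is surjective. If $H_1$ is its
kernel, then
\[
\CC[W]^{H_1}=A,
\]
and we regard $x$, $y$ and $s$ as polynomials on $W$. The quotient map from
$W$ to $Y=\Spec A$ is surjective. The open set $Y_s$ where $s\neq0$ is
identified with $S\times(\CC^*)^r$ by $(x,y)\mapsto(x/s,y)$, and
\[
\varpi:W_s\to S,\qquad \varpi(v)=x(v)/s(v),
\]
is the quotient of $W_s$ by $H$.

Let $K$ be a maximal compact subgroup of $H$. Choose a $K$-invariant
Hermitian inner product on $W$, linear in the first variable. The formula
\begin{equation}
\label{eqn:sstar}
s^*(\langle\,\cdot\,,w\rangle)=\overline{s(w)},\qquad w\in W,
\end{equation}
defines a holomorphic polynomial $s^*$ on $W^*$. Under $K$, and therefore
under $H$, it transforms by the inverse of the character of $s$. For
$v\in W_s$ and $\xi\in T^*_{\varpi(v)}S$ we set
\begin{equation}
\label{eqn:dual}
F(\varpi(v),\xi)=s(v)\,
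s^*\!\left(d\varpi_v^*\,\xi+\frac{ds_v}{s(v)}\right).
\end{equation}
The right hand side is an $H$-invariant regular function on the vector
bundle $\varpi^*T^*S$, whose quotient by $H$ is $T^*S$. So (\ref{eqn:dual})
defines a regular function $F$ on $T^*S$. This is the \emph{dual function}.

Since $s^*$ is a polynomial on all of $W^*$, the growth of $F$ at infinity
is restricted. We record the restriction in a form which no longer mentions
$W$.

\begin{definition}
\label{def:admissible}
A regular function $G$ on $T^*S$ is \emph{admissible} if there is a
polynomial $\Theta(x,y,a,b)$, with $a\in\CC^{n+1}$ and $b\in\CC^r$, such
that
\begin{equation}
\label{eqn:admissible}
G(x/s,\xi)=s(y)\,\Theta(x,y,a,b)
\end{equation}
whenever $(x,y)\in Y_s$ and $a\cdot dx+b\cdot dy=\xi+ds/s$ as covectors on
$Y_s=S\times(\CC^*)^r$ at $(x,y)$.
\end{definition}

\begin{lemma}
\label{lem:admissible}
The dual function is admissible. So is its average over any circle subgroup
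of $SO(q)$.
\end{lemma}

\begin{proof}
The expression $s^*(a\cdot dx_v+b\cdot dy_v)$ is a polynomial in $(v,a,b)$,
and it is $H_1$-invariant in $v$. It is therefore equal to
$\Theta(x(v),y(v),a,b)$ for some polynomial $\Theta$. Every point of $Y_s$
is the image of some $v\in W_s$, and pulling back the identity
$a\cdot dx+b\cdot dy=\xi+ds/s$ to $v$ gives (\ref{eqn:admissible}).

The group $SO(q)$ acts linearly on $x$ and dually on $a$, and it fixes $y$,
$b$ and $s$. So the average of $F$ satisfies (\ref{eqn:admissible}) with
$\Theta$ replaced by its average, which is again a polynomial.
\end{proof}

\subsection{Maximum points}
\label{sec:3.2}
The pointwise norm of $s$ in the metric (\ref{eqn:bargmann}) is
$|s(v)|^2e^{-|v|^2}$. We use its maxima to find points at which $F$ does
not vanish.

\begin{proposition}
\label{prop:max}
Let $L$ be the stabilizer of a closed orbit in $W_s$. Then there is a point
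$v\in W_s$, whose orbit is closed in $W_s$ and whose stabilizer contains a
conjugate of $L$, such that $F(\varpi(v),0)>0$.
\end{proposition}

\begin{proof}
Since $L$ fixes a point at which no $y_i$ vanishes, $L\subset H_1$. After
conjugating, we may assume that $L\cap K$ is a maximal compact subgroup of
$L$, so that $W^L=W^{L\cap K}$. On $W^L$ the function $|s(v)|^2e^{-|v|^2}$
is not identically zero and tends to zero at infinity. Let $v$ be a point
where it attains its maximum on $W^L$. Then
\begin{equation}
\label{eqn:critical}
\frac{ds_v}{s(v)}=\langle\,\cdot\,,v\rangle
\end{equation}
on $W^L$. Both sides are $(L\cap K)$-invariant covectors, so both vanish on
the orthogonal complement of $W^L$. Thus (\ref{eqn:critical}) holds on all
of $W$, and by (\ref{eqn:sstar}) and (\ref{eqn:dual})
\[
F(\varpi(v),0)=|s(v)|^2>0 .
\]

Since $s$ is $H_1$-invariant, (\ref{eqn:critical}) gives
$\langle\zeta v,v\rangle=0$ for all $\zeta\in\fh_1$. In other words the
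moment map of $K\cap H_1$ vanishes at $v$, and by \cite{KeN} the orbit
$H_1v$ is closed. The map $y:W_s\to(\CC^*)^r$ is equivariant, and $H$ acts
transitively on its target with stabilizer $H_1$. Hence
$W_s\cong H\times_{H_1}\{y=y(v)\}$, and $Hv=H\times_{H_1}H_1v$ is closed in
$W_s$.
\end{proof}

\subsection{Growth along great circles}
\label{sec:3.3}
Choose linear coordinates $(u_+,u_-,u')$ on $\CC^{n+1}$ in which
\begin{equation}
\label{eqn:circle}
q=u_+u_-+q'(u').
\end{equation}
The curve $u(\sigma)=(\sigma,\sigma^{-1},0)$, $\sigma\in\CC^*$, is a
complexified great circle of $S$. For a regular function $G$ on $T^*S$ we
define its restriction to this circle by
\begin{equation}
\label{eqn:restriction}
f(\sigma,\nu)=G\Big(u(\sigma),\ \nu\,\frac{du_+}{u_+}\Big)
\in\CC[\sigma,\sigma^{-1},\nu].
\end{equation}

\begin{proposition}
\label{prop:growth}
Suppose that $G$ is admissible and that $f\ne0$. Let $m$ be the degree of
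$f$ in $\nu$, and let $f_m(\sigma)$ be the coefficient of $\nu^m$. Then
$m>0$, and $f_m$ vanishes at $\sigma=1$ to order less than $2m/k$.
\end{proposition}

\begin{proof}
For $\tau\in\CC^*$ consider the point of $Y_s$ given by
\[
x_+=1,\quad x_-=\tau^{2k},\quad x'=0,\quad y_1=\cdots=y_r=\tau .
\]
Here $s=\tau^k$ and $x/s=u(\tau^{-k})$. We have
$du_+/u_+=dx_+/x_+-ds/s$, and at our point $ds/s=\tau^{-1}\sum l_i\,dy_i$.
So if $\nu=1+\tau t$, then
\[
\nu\,\frac{du_+}{u_+}+\frac{ds}{s}=(1+\tau t)\,dx_+-t\sum l_i\,dy_i .
\]
The coefficients on the right are polynomials in $\tau$ and $t$. By
(\ref{eqn:admissible}),
\[
f(\tau^{-k},1+\tau t)\in\tau^k\,\CC[\tau,t].
\]
The coefficient of $t^m$ on the left is $\tau^mf_m(\tau^{-k})$. Hence every
power $\sigma^e$ occurring in $f_m$ satisfies $m-ke\ge k$.

On $S$ we have $du_-/u_-=-du_+/u_+$ at the points of the circle.
Interchanging $u_+$ and $u_-$ therefore replaces $f(\sigma,\nu)$ by
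$f(\sigma^{-1},-\nu)$, and the same argument gives $m+ke\ge k$. Thus
\[
|e|\le\frac mk-1 .
\]
In particular $m\ge k$, and $f_m$ has at most $2m/k-2$ zeros in $\CC^*$,
counted with multiplicity.
\end{proof}

\section{The dual function near a closed orbit}
\label{sec:4}

\subsection{The basic estimate}
\label{sec:4.1}
Let $v\in W_s$ be a point whose orbit is closed in $W_s$. Let $L$ be its
stabilizer and $p=\varpi(v)$, and let $N\subset W$ be an $L$-stable
complement of $\fh v$. An open subset of the affine space $v+N$ is a Luna
slice, so $w\mapsto\varpi(v+w)$ induces an isomorphism from the analytic
germ of $N\git L$ at the origin to the germ of $S$ at $p$. Since $S$ is
smooth, the graded algebra $\CC[N]^L$ is a polynomial algebra. Let
$h_1,\dots,h_n$ be homogeneous generators, of degrees $d_1,\dots,d_n$.
There are holomorphic coordinates $z_1,\dots,z_n$ on $S$, centred at $p$,
with
\begin{equation}
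\label{eqn:coordinates}
z_i(\varpi(v+w))=h_i(w)
\end{equation}
for all small $w\in N$. We put
\[
d=\max d_i,\qquad
B=\mathrm{span}\{dz_i(p)\ |\ d_i=d\}\subset T_p^*S .
\]
If $d=1$, then $N\git L=N^L$, and by (S1) the point $p$ lies in the open
stratum. For the rest of \S\ref{sec:4.1}--\S\ref{sec:4.3} we assume that
$d\ge2$.

\begin{lemma}
\label{lem:preimage}
There is a constant $c_0$ such that every $z\in\CC^n$ equals $h(w)$ for
some $w\in N$ with $|w|\le c_0\max_i|z_i|^{1/d_i}$.
\end{lemma}

\begin{proof}
Choose a Hermitian norm on $N$ invariant under a maximal compact subgroup
of $L$. The zero set of the moment map is a closed cone. By \cite{KeN} it
meets every fibre of $h$, and it meets $h^{-1}(0)$ only at the origin. On
its unit sphere the function $\max_i|h_i(w)|^{1/d_i}$ therefore has a
positive lower bound. The lemma follows by homogeneity.
\end{proof}

Covectors in $B$ become small when they are pulled back to $W$. As a result
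$F$ stays bounded on some unbounded sets of covectors.

\begin{proposition}
\label{prop:estimate}
Let $\alpha$ be a holomorphic one-form near $p$ with $\alpha(p)\in B$. Then
$F(u,\xi+c\,\alpha(u))$ remains bounded as $\delta\to0$, uniformly for
$u\in S$ near $p$, $\xi\in T_u^*S$ and $c\in\CC$ satisfying
\begin{equation}
\label{eqn:region}
\begin{gathered}
z_i(u)=O(\delta)\ \text{ for all } i,\qquad
z_i(u)=O(\delta^2)\ \text{ if } d_i=d,\\
\xi=O(1),\qquad c=O(\delta^{-1}).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Define $\epsilon$ by $\epsilon^{d-1}=\delta$. If $d_i<d$ then
$\delta\le\epsilon^{d_i}$, and since $d\ge2$ we also have
$\delta^2\le\epsilon^d$. So (\ref{eqn:region}) implies
$z_i(u)=O(\epsilon^{d_i})$ for all $i$. By Lemma \ref{lem:preimage} and
(\ref{eqn:coordinates}), $u=\varpi(v')$ with $v'=v+w$, $w\in N$ and
$|w|=O(\epsilon)$.

Suppose $d_i=d$. The covector $d\varpi_{v'}^*dz_i$ vanishes on $\fh v'$.
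Its restriction to $N$ is the differential of $h_i$ at $w$, which is
$O(\epsilon^{d-1})=O(\delta)$. Choose a subspace $\mathfrak m\subset\fh$
which maps isomorphically onto $\fh v$. Then $W=\mathfrak mv'\oplus N$ for
$v'$ near $v$, with uniformly bounded projections. Hence
$d\varpi_{v'}^*dz_i=O(\delta)$.

Now $\alpha(u)$ differs by $O(\delta)$ from a fixed linear combination of
the $dz_i$ with $d_i=d$. Thus $d\varpi_{v'}^*\alpha=O(\delta)$, and the
covector
\[
d\varpi_{v'}^*(\xi+c\,\alpha(u))+\frac{ds_{v'}}{s(v')}
\]
is bounded. The result follows from (\ref{eqn:dual}).
\end{proof}

The form $q$ induces nondegenerate quadratic forms on $T_pS=p^\perp$ and on
$T_p^*S$. There are two cases, according to whether or not $B$ is
isotropic.

\subsection{The non-isotropic case}
\label{sec:4.2}

\begin{lemma}
\label{lem:nonisotropic}
Suppose that $F(p,0)\ne0$ and that $B$ contains a non-isotropic covector.
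Then $k<4$.
\end{lemma}

\begin{proof}
Let $\eta\in B$ be non-isotropic. The point $p$ and the vector dual to
$\eta$ span a nondegenerate plane in $\CC^{n+1}$. Choose coordinates
(\ref{eqn:circle}) in which this plane is $u'=0$ and $p=u(1)$. At $p$ the
form $\alpha=du_+/u_+$ is a multiple of $\eta$.

Let $f$ be the restriction (\ref{eqn:restriction}) of $F$. By Proposition
\ref{prop:estimate}, $f$ is bounded on the polydisc
\[
|\sigma-1|\le\delta^2,\qquad|\nu|\le\delta^{-1},
\]
uniformly as $\delta\to0$. By Cauchy's inequalities, the coefficient of
$(\sigma-1)^a\nu^m$ in $f$ is zero if $2a<m$. So the coefficient of $\nu^m$
vanishes at $\sigma=1$ to order at least $m/2$. Since $f(1,0)=F(p,0)\ne0$,
Proposition \ref{prop:growth} applies and gives $m/2<2m/k$ for some $m>0$.
\end{proof}

\subsection{The isotropic case}
\label{sec:4.3}
Now no great circle is tangent to a direction dual to $B$. We get around
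this by averaging $F$ over a circle of rotations.

\begin{lemma}
\label{lem:isotropic}
Suppose that $F(p,0)\ne0$ and that every element of $B$ is isotropic. Then
$k<6$.
\end{lemma}

\begin{proof}
Choose a nonzero $\eta\in B$, and linear coordinates $(u_0,u_1,u_2,u'')$ in
which
\[
q=u_0^2+u_1u_2+q''(u''),\qquad p=(1,0,0,0),\qquad\eta=du_1 .
\]
The vector dual to $\eta$ is a multiple of $\partial/\partial u_2$. Since
$B$ is totally isotropic, every element of $B$ annihilates
$\partial/\partial u_2$.

We use $(u_1,u_2,u'')$ as coordinates on $S$ near $p$, and work on the
surface $u''=0$. There
\[
z_i(u)=O(|u_1|+|u_2|^2)\qquad\text{if }d_i=d.
\]
Expand $F$ on this surface as
\begin{equation}
\label{eqn:taylor}
F(u,\ \xi_1du_1+\xi_2du_2)=\sum c_{abij}\,u_1^au_2^b\,\xi_1^i\xi_2^j .
\end{equation}
By Proposition \ref{prop:estimate}, with $\alpha=du_1$, this function is
bounded on the polydisc
\[
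|u_1|\le\delta^2,\quad|u_2|\le\delta,\quad
|\xi_1|\le\delta^{-1},\quad|\xi_2|\le1,
\]
uniformly as $\delta\to0$. By Cauchy's inequalities,
\begin{equation}
\label{eqn:first}
c_{abij}\ne0\quad\Longrightarrow\quad i\le2a+b .
\end{equation}

Let $G$ be the average of $F$ over the rotations
$(u_1,u_2)\mapsto(\theta u_1,\theta^{-1}u_2)$, $|\theta|=1$. It is
admissible by Lemma \ref{lem:admissible}, and $G(p,0)=F(p,0)\neq0$. These
rotations send $(\xi_1,\xi_2)$ to $(\theta^{-1}\xi_1,\theta\xi_2)$. So the
expansion of $G$ consists of the terms of (\ref{eqn:taylor}) with
$a-b=i-j$. By (\ref{eqn:first}) each such term satisfies
\begin{equation}
\label{eqn:second}
i+j=2i-a+b\le3(a+b).
\end{equation}

Now put
\[
u_\pm=u_0\pm\tfrac{\sqrt{-1}}2(u_1+u_2),\qquad u'=(u_1-u_2,\ u'').
\]
In these coordinates $q$ has the form (\ref{eqn:circle}). The great circle
$u(\sigma)$ is given by $u_1=u_2$, $u''=0$, and $u(1)=p$. Along it
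$u_1=u_2=O(\sigma-1)$ and $2u_0du_0+u_1du_2+u_2du_1=0$. Hence
\[
\frac{du_+}{u_+}=\beta_1(\sigma)\,du_1+\beta_2(\sigma)\,du_2,
\]
with $\beta_1$ and $\beta_2$ holomorphic near $\sigma=1$.

Let $f$ be the restriction (\ref{eqn:restriction}) of $G$. The coefficient
of $\nu^m$ in $f$ comes from the terms with $i+j=m$. By (\ref{eqn:second})
it vanishes at $\sigma=1$ to order at least $m/3$. Since $f(1,0)\ne0$,
Proposition \ref{prop:growth} gives $m/3<2m/k$ for some $m>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
\label{sec:4.4}
Let $L_0$ be the type of the open stratum of $S$, and let $L$ be the type
of any point of $S$. Choose $v$ as in Proposition \ref{prop:max}. Since
$k\ge6$ and $F(\varpi(v),0)\ne0$, Lemmas \ref{lem:nonisotropic} and
\ref{lem:isotropic} show that $d=1$ at $v$. So $\varpi(v)$ lies in the open
stratum, and $L$ is conjugate to a subgroup of $L_0$. By (S1), $L_0$ is
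also conjugate to a subgroup of $L$. Comparing dimensions and numbers of
components, we see that $L$ and $L_0$ are conjugate. Thus every point of
$S$ has type $L$.

Let $Z=W_s^L$ and $\Gamma=N_H(L)/L$. By (S2), $\Gamma$ acts on the affine
variety $Z$ with trivial stabilizers, and the induced map
$Z\git\Gamma\to S$ is bijective. It is an isomorphism because $S$ is
normal. By (S4), $Z\to S$ is a principal $\Gamma$-bundle. \qed

\section{Principal bundles over the six-sphere}
\label{sec:5}

\subsection{A parity lemma}
\label{sec:5.1}
The following is a standard consequence of Bott's divisibility theorem.

\begin{lemma}
\label{lem:parity}
Let $\Gamma$ be a Lie group, $\gamma:S^5\to\Gamma$ a continuous map and
$a\in H^5(\Gamma;\ZZ)$. Then $\gamma^*a$ is divisible by $2$ in
$H^5(S^5;\ZZ)$.
\end{lemma}

\begin{proof}
After a translation we may assume that $\Gamma$ is connected. Lifting
$\gamma$, we may replace $\Gamma$ by its universal cover. This is homotopy
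equivalent to a product of compact, simple, simply connected groups. The
map $[\gamma]\mapsto\gamma^*a$ is a homomorphism $\pi_5(\Gamma)\to\ZZ$, so
it is enough to treat one such factor.

The group $\pi_5$ of the factor is finite unless its Weyl group has a basic
invariant of degree three, that is, unless the factor is $SU(N)$ with
$N\ge3$. If $\pi_5$ is finite, the homomorphism is zero. For $SU(N)$, the
generator of $H^5$ evaluates on $\gamma$, up to sign, to the third Chern
number of the vector bundle on $S^6$ with clutching map $\gamma$. This
number is divisible by $2!$, by \cite{Bot}.
\end{proof}

\subsection{The obstruction}
\label{sec:5.2}

\begin{proposition}
\label{prop:sphere}
Let $n=6$. If $\varpi:Z\to S$ is a principal bundle for an algebraic group
$\Gamma$, then $Z$ is not a Zariski open subset of a vector space.
\end{proposition}

\begin{proof}
Write $q=u_0^2+u_1u_1'+u_2u_2'+u_3u_3'$. The variety $S$ retracts onto the
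real sphere
\[
S_\RR=\{u\in S\ |\ u_0\in\RR,\ u_i'=\bar u_i\}.
\]
The affine space $\Lambda=\{u_0=1,\ u_1'=u_2'=u_3'=0\}$ has codimension
three in $S$, and it meets $S_\RR$ transversally in one point. Its class
therefore generates $H^6(S;\ZZ)=\ZZ$.

Suppose that $Z$ is open in a vector space $V$. Then $\varpi^*[\Lambda]$ is
the class of the subvariety $\varpi^{-1}(\Lambda)$. This is the restriction
to $Z$ of the class of its Zariski closure in $V$, and $H^6(V;\ZZ)=0$. So
the generator of $H^6(S_\RR;\ZZ)$ pulls back to zero on $Z|_{S_\RR}$.

The space $Z|_{S_\RR}$ is glued from two copies of
$(\text{disc})\times\Gamma$ by a map $(t,g)\mapsto(t,\gamma(t)g)$ of
$S^5\times\Gamma$. Let $\iota$ generate $H^5(S^5;\ZZ)$. In the
Mayer--Vietoris sequence, the pull-back of the generator of
$H^6(S_\RR;\ZZ)$ is, up to sign, the coboundary of $\iota\times1$. Since it
vanishes, there are classes $a,a'\in H^5(\Gamma;\ZZ)$ such that
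$\iota\times1$ is the sum of the pull-back of $a$ by
$(t,g)\mapsto\gamma(t)g$ and the pull-back of $a'$ by $(t,g)\mapsto g$.
Restricting to $S^5\times\{1\}$ we get $\gamma^*a=\iota$. This contradicts
Lemma \ref{lem:parity}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
\label{sec:5.3}
Suppose that $X$ is such a quotient. By Lemmas \ref{lem:sections} and
\ref{lem:ring} we have an isomorphism (\ref{eqn:iso}) with $k=k(\rho)\ge6$.
By Theorem \ref{thm:free}, the open subset $W_s^L$ of the vector space
$W^L$ is a principal bundle over $S$. This contradicts Proposition
\ref{prop:sphere}. \qed

\section{Examples}
\label{sec:6}

In this section $n=6$. The quadric $Q$ is spherical for $SO(7,\CC)$, since
$S=SO(7,\CC)/SO(6,\CC)$ is a symmetric space.

\subsection{The quadric itself}
\label{sec:6.1}
Let $W$ be the space of quintuples $(a_1,a_2,a_3,a_4,\phi)$ with
$a_i\in\CC^3$ and $\phi\in(\CC^3)^*$. By classical invariant theory the
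$SL(3,\CC)$-invariants are generated by the four contractions $\phi(a_i)$
and the four determinants $\Delta_i$ obtained by omitting $a_i$. The only
relation is
\[
\sum_{i=1}^4(-1)^i\phi(a_i)\Delta_i=0 .
\]
Let $\CC^*$ act with weight $1$ on the $a_i$ and weight $2$ on $\phi$. All
eight generators then have weight $3$, so $Q$ is a linear quotient of $W$
by $SL(3,\CC)\times\CC^*$. Its products with projective spaces are
therefore linear quotients too.

By Proposition \ref{prop:sphere}, no presentation of $Q$ is a principal
bundle over $S$. Thus the hypothesis on $k$ cannot be dropped from Theorem
\ref{thm:criterion} or from Theorem \ref{thm:free}.

\subsection{A spherical sevenfold}
\label{sec:6.2}
Start from $Q\times\PP^1$ and the divisors $D_0=D\times\PP^1$ and
$E_0=Q\times\{0\}$. For $i=1,2,3$ in turn, blow up the intersection of
$E_{i-1}$ with the strict transform of $D_0$, and call the exceptional
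divisor $E_i$. Each centre is smooth, is invariant under
$SO(7,\CC)\times\CC^*$, and projects isomorphically onto $D$. The result is
a smooth projective spherical variety $X$ of dimension $7$. For its
projection $\rho$ to $Q$ we have, using the same letters for strict
transforms,
\[
\rho^*D=D_0+E_1+2E_2+3E_3 .
\]
So $k(\rho)=7$, and Theorem \ref{thm:criterion} applies. This proves the
assertions of Theorem \ref{thm:main} about the first variety.

\subsection{A spherical Fano manifold}
\label{sec:6.3}
Let $\Pi_1\subset\cdots\subset\Pi_5$ be coordinate subspaces of $\PP^5$
with $\dim\Pi_j=j-1$. The subvariety $Z_j=D\times\Pi_j$ has codimension
$7-j$ in $Q\times\PP^5$. Blow up $Z_1$, then the strict transform of $Z_2$,
and so on up to $Z_5$. We get a smooth projective variety $X$ of dimension
$11$, which is spherical for $SO(7,\CC)\times(\CC^*)^5$. Let $E_j$ be the
exceptional divisors and $D_0$ the strict transform of $D\times\PP^5$. Each
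centre lies in the strict transform of $D\times\PP^5$ and in none of the
earlier exceptional divisors. Hence
\[
\rho^*D=D_0+E_1+\cdots+E_5 ,
\]
and all six components map onto $D$. So $k(\rho)=6$.

To see that $X$ is Fano, let $\alpha$ and $\beta$ be the pull-backs of the
hyperplane classes of $Q$ and $\PP^5$. The ideal of $Z_j$, twisted by
$\OO(1,1)$, is globally generated, and its pull-back to $X$ is
$\OO(-E_1-\cdots-E_j)$. Therefore the classes
\[
P_j=\alpha+\beta-E_1-\cdots-E_j,\qquad j=1,\dots,5,
\]
are base point free. Together with $\alpha$ and $\beta$ they form a basis
of the Picard group consisting of nef classes, and
\[
-K_X=6\alpha+6\beta-\sum_{j=1}^5(6-j)E_j=\alpha+\beta+P_1+\cdots+P_5 .
\]
So $-K_X$ lies in the interior of the nef cone and is ample. This completes
the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
The number $k(\rho)$ cannot decrease when $\rho$ is composed with a
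surjective morphism $X'\to X$ with connected fibres. So no smooth
projective variety which maps in this way onto one of our examples is a
linear quotient. This includes all their blow-ups along smooth centres and
all their products with smooth projective varieties.
\end{remark}

\section{Applications to spherical singularities}
\label{sec:7}

\subsection{Singular loci of quotients}
\label{sec:7.1}
A presentation of a singular variety induces a presentation of its singular
locus.

\begin{lemma}
\label{lem:stratum}
Let $M$ be a smooth affine variety with an action of a reductive group $H$,
let $U\subset M$ be an invariant open set, and let $\pi:U\to Y$ be a good
quotient. Suppose that the singular locus of $Y$ is a normal projective
variety $X$. Then $X$ is a linear quotient.
\end{lemma}

\begin{proof}
Some stratum of $Y$, say of type $L$, contains a dense open subset
$X^\circ$ of $X$. Choose a closed orbit $Hv$ over a point of $X^\circ$,
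with $H_v=L$. In the model $N^L\times(N_1\git L)$ of (S1) the second factor
is singular at the origin, so near $\pi(v)$ the stratum is contained in
$X$. Thus the stratum and $X$ coincide near $\pi(v)$.

Let $M_0$ be the connected component of $M^L$ through $v$. It is a smooth
affine variety, and its stabilizer $H_0$ in $N_H(L)$ is reductive. Put
$U_0=U\cap M_0$. Since $U_0\to Y$ is affine, it factors through a good
quotient $U_0\to X_0$ by $H_0$. By (S5), applied over affine open subsets
of $Y$, the map $X_0\to Y$ is finite.

In the model (\ref{eqn:slice}) the $L$-fixed points map onto the stratum
$N^L\times\{0\}$. As $U_0$ is irreducible, the image of $X_0$ is $X$. By
(S2), two points of $U_0$ over the same point of $X^\circ$ differ by an
element of $N_H(L)$, and this element necessarily preserves $M_0$. So
$X_0\to X$ is finite and birational, hence an isomorphism. The lemma now
follows from \S\ref{sec:2.2}.
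\end{proof}

\subsection{Cones}
\label{sec:7.2}
Let $X$ be a smooth projective variety with an ample line bundle $\LL$. The
cone of Theorem \ref{thm:local} is
\[
C=\Spec\bigoplus_{m\ge0}H^0(X,\LL^m)\otimes H^0(\PP^1,\OO(2m)).
\]
It is normal, and it is smooth away from its vertex $o$.

\begin{proposition}
\label{prop:cone}
If $(C,o)$ is a reductive quotient singularity, then $X$ is a linear
quotient.
\end{proposition}

\begin{proof}
Consider the relative spectrum
\[
\tilde C=\Spec_X\bigoplus_{m\ge0}\LL^m\otimes H^0(\PP^1,\OO(2m)).
\]
It is a bundle over $X$ whose fibre is the quadric cone $\CC^2/\{\pm1\}$.
So it is normal, and its singular locus is the zero section $X$, of
codimension two. The natural map $\tilde C\to C$ is proper, contracts $X$
to $o$, and is an isomorphism elsewhere. The pull-back of $\LL$ to
$\tilde C$ is ample, because $\tilde C\to X$ is affine. We denote this
pull-back, and its further pull-backs, by $\LL$ again.

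Suppose that $(C,o)$ is analytically isomorphic to the germ of $W\git H$ at
the origin. By Artin approximation \cite{Art} the two germs have a common
\'etale neighbourhood $(C',o')$. We may take $C'$ affine and connected,
with $o'$ the only point over $o$. Then $M'=W\times_{W\git H}C'$ is smooth
and affine, with quotient $\pi:M'\to C'$. It is connected, since $H$
permutes its components transitively and fixes the point $(0,o')$.

Remove from $M'$ the components of $\pi^{-1}(o')$ of codimension one. What
remains is a smooth affine variety $M$, in which $\pi^{-1}(C'-o')$ has
complement of codimension at least two. The linearized line bundle
$\pi^*\LL$ extends from this open set to a linearized line bundle $\MM$ on
$M$. If $\tilde C'=\tilde C\times_CC'$, then for all $j\ge0$
\[
H^0(M,\MM^j)^H=H^0(C'-o',\LL^j)=H^0(\tilde C',\LL^j).
\]
Take $\Proj$ of the sum over $j$. On the left we get the GIT quotient of
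$M$ for the linearization $\MM$. On the right we get $\tilde C'$, since
$\tilde C'$ is proper over $C'$ and $\LL$ is ample on it. Thus $\tilde C'$
is a good quotient of an open subset of $M$. Its singular locus is $X$, and
Lemma \ref{lem:stratum} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
\label{sec:7.3}
Let $G$ be the group for which $X$ is spherical. After replacing $G$ by a
finite cover we may assume that $\LL$ is linearized. Then $C$, $\bar C$ and
$\hat C$ are spherical for $G\times SL(2,\CC)\times\CC^*$.

The first assertion of (a) follows from Proposition \ref{prop:cone} and
Theorem \ref{thm:main}. The second follows from the first, since by
(\ref{eqn:slice}) a good quotient of a smooth variety has only reductive
quotient singularities.

For (b), suppose that $U\subset W\times\FF$ is open and invariant, with
good quotient $\hat C$. Let $U_0\subset U$ be the inverse image of
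$C\subset\bar C$. Then $\OO(U_0)^H=\CC[C]$. Let $\Delta$ be the union of
the components of codimension one of the complement of $U_0$ in
$W\times\FF$, so that
\[
\OO(U_0)=\OO(W\times\FF-\Delta).
\]
The line bundle of $\Delta$ is pulled back from a line bundle on $\FF$
which has a nonzero section. Such a bundle is the pull-back of an ample
bundle under a projection $\FF\to\FF'$ onto a flag variety, possibly a
point. Hence $\Delta$ is the inverse image of a divisor $\Delta'$ in
$W\times\FF'$ whose complement $M$ is affine, and $\OO(U_0)=\CC[M]$. So $H$
acts on the smooth affine variety $M$ with quotient $C$. By the slice
theorem this contradicts (a). \qed

\begin{remark}
If $X$ is the Fano manifold of \S\ref{sec:6.3} and $\LL=K_X^{-1}$, then $C$
is the anticanonical cone over $X\times\PP^1$. In this case the singularity
in Theorem \ref{thm:local} is Gorenstein and canonical.
\end{remark}

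\begin{remark}
Two natural questions are not settled here. The first is whether every
projective spherical variety for a product of general linear groups is a
linear quotient. Proposition \ref{prop:sphere} has no analogue for these
groups, because each of their homogeneous spaces is the base of a principal
bundle whose total space, the group itself, is open in a vector space. The
second is which flag varieties are linear quotients. We do not know the
answer even for the quadric of dimension five.
\end{remark}

\end{document}
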